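\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cZ{{\mathcal Z}}
\def\fA{{\mathfrak A}}
\def\fS{{\mathfrak S}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\sA{{\mathsf A}}
\def\sD{{\mathsf D}}
\def\Gone{(\mathrm{G1})}
\def\Gtwo{(\mathrm{G2})}

\begin{document}

\title[Families of Del Pezzo surfaces]{On splitting types of families of degree 4 Del Pezzo surfaces}
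\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the components of the space of general degree 4 Del Pezzo
fibrations over the projective line by a dimension count. This gives a short
proof of a theorem of Hassett, Kresch, and Tschinkel.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $P$ and $Q$ be symmetric $5\times 5$ matrices over a field of
characteristic not $2$. When the binary quintic
\[
f(u,v)=\det(uP+vQ)
\]
has distinct roots, the corresponding quadrics in $\bP^4$ meet in a smooth Del
Pezzo surface of degree 4. As the surface moves in a family $\cX\to\bP^1$, the
roots of $f$ trace out a \emph{spectral curve} $D$ in a Hirzebruch surface.
If the discriminant of $f$ is reduced, then the rulings of the singular quadrics
define an \'etale double cover $\tilde D\to D$, and the number of singular fibers
is $2h$, where $h$ is an even integer called the \emph{height}.

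Hassett, Kresch, and Tschinkel \cite[\S 10]{HKT} proved two theorems about such
families. The first says that families with irreducible spectral curve are
equivalent to spectral curves with a $2$-torsion point of the Jacobian. The
second says that the families with maximal monodromy of lines form a space which
is empty for $h\le 6$, has two components for $h=8$ and $h=10$, and is
irreducible for $h\ge 12$. They obtain the first theorem by comparing several
moduli stacks with the stack of stable log surfaces of Hacking, Keel, and
Tevelev \cite{HaKeTe}. For the second they compute the monodromy of the linear
system $|D|$, using vanishing cycles and results of Beauville
\cite{beauville86} and A'Campo \cite{ACampo}. The monodromy of curves on complex
toric surfaces has since been treated in general \cite{CL,salter}.

Here we prove both theorems directly from the matrices $P$ and $Q$, with no use
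of log surfaces or of the monodromy of $|D|$. The first theorem comes from taking
the cokernel of $uP+vQ$. For the second, the entries of $P$ and $Q$ are forms on
$\bP^1$, with degrees fixed by the splitting types of two vector bundles. The
families of a given splitting type are parametrized by an open subset of a vector
space, so the question is which types have enough parameters to fill a component.
Maximal monodromy of lines forbids three patterns of zeros in the matrices, and
the resulting three inequalities leave only the balanced type, together with one
more type in each of the heights $8$ and $10$. The argument is the same in every
characteristic other than $2$.

The correspondence between symmetric determinants and square roots of line
bundles goes back to Dixon \cite{dixon}. The version we need, which we prove in
full, is a variant of results of Beauville \cite[Thm.\ B]{beauville00} and Wood
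\cite{wood}; for Del Pezzo surfaces over a field see \cite{skorobogatov}.
Beauville \cite[\S 4]{beauville00} uses such matrices to parametrize the
components of the space of plane curves with a theta characteristic. The work
closest to ours in method is that of Larson and Vemulapalli \cite{LV}, who
stratify line bundles on curves in Hirzebruch surfaces by splitting type and
count parameters of nonsymmetric matrices. Restrictions on the splitting types of
Del Pezzo fibrations are discussed by Shramov \cite[\S 2.2]{shramov}, and the
balanced families are written down by Hassett and Tschinkel \cite[\S 4]{HT}.
Patterns of zeros play a similar role in counting pairs of integral symmetric
matrices \cite{HSV}. The step that we add is Proposition \ref{prop.key}, which
takes the place of the monodromy computation.

Sections \ref{spectral} and \ref{roots} describe families by pencils, and pencils
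by line bundles on the spectral cover. Section \ref{generic} treats the
genericity conditions and the space of spectral curves. Section \ref{splitting}
contains the inequality for splitting types. The two theorems are stated and
proved in Section \ref{main}, and Section \ref{low} matches the components in
heights $8$ and $10$ with their splitting types.

\section{Spectral cover}
\label{spectral}

All schemes are over a field $k$ of characteristic not $2$, and $\bP(E)$ denotes
the bundle of lines in $E$. A \emph{family} is a flat, proper, finitely presented
morphism $\pi\colon\cX\to B$ whose geometric fibers are degree 4 Del Pezzo
surfaces with at worst $\mathsf{ADE}$-singularities. The anticanonical model of
such a surface is a complete intersection of two quadrics in $\bP^4$
\cite[\S 4]{HW}. By cohomology and base change,
\[
V=\pi_*\omega_\pi^{-1}\qquad\text{and}\qquad
W=\ker(\Sym^2V\to\pi_*\omega_\pi^{-2})
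\]
are vector bundles of ranks $5$ and $2$, and the inclusion
$A\colon W\to\Sym^2V$ cuts out $\cX$ in $\bP(V^\vee)$.

For any $(V,W,A)$ that cuts out a family, adjunction gives
\[
\omega_\pi^{-1}\cong\cO_{\cX}(1)\otimes\pi^*(\det W\otimes\det V^\vee).
\]
To identify $\cO_\cX(1)$ with $\omega_\pi^{-1}$ is thus to give an isomorphism
\[
\delta\colon\det V\to\det W.
\]
Hence families over $B$ are equivalent to quadruples $(V,W,A,\delta)$ in which
$A$ cuts out a degree 4 Del Pezzo surface in every geometric fiber.

Let $\rho\colon\F=\bP(W)\to B$ be the projection. We also view $A$ as a symmetric
map
\begin{equation}
\label{eqn.A}
A\colon\rho^*V^\vee(-1)\to\rho^*V.
\end{equation}
The \emph{spectral cover} $D\subset\F$ is the zero scheme of the binary quintic
\[
f=\delta^{2}(\det A)\in H^0(B,\Sym^5W^\vee\otimes(\det W)^{2}).
\]
We will only need the case that $f$ vanishes identically on no fiber of $\rho$.
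Then $D$ is a Cartier divisor, finite and flat of degree $5$ over $B$.
Since $\omega_\rho^{-1}=\cO_\F(2)\otimes\rho^*\det W$, an equation $f$ for $D$ is
the same as an isomorphism
\begin{equation}
\label{eqn.O1}
\cO_\F(1)\cong\omega_\rho^{2}(D).
\end{equation}
Conversely, given a $\bP^1$-bundle $\F$ with such a divisor $D$, the right side
of \eqref{eqn.O1} has degree $1$ on fibers. We may take it as the definition of
$\cO_\F(1)$ and put $W^\vee=\rho_*\cO_\F(1)$. So pairs $(\F,D)$ are equivalent
to pairs $(W,f)$, and we use them interchangeably.

\section{Pencils of quadrics and square roots}
\label{roots}

Fix $(W,f)$ over $B$ as above. A \emph{pencil for $D$} is a rank $5$ vector
bundle $V$ on $B$ with a symmetric map \eqref{eqn.A}, of rank at least $4$ at
every point, whose determinant has zero scheme $D$. Put
\[
L=\cO_\F(-1)\otimes\cO_\F(D)\cong\omega_\rho^{-2}.
\]

\begin{prop}[cf.\ \cite{beauville00,wood}]
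\label{prop.roots}
Taking $M=\coker A$ gives an equivalence, compatible with base change, from the
groupoid of pencils for $D$ to the groupoid of line bundles $M$ on $D$ with an
isomorphism $\varphi\colon M^{2}\to L|_D$. We have $V=\rho_*M$.
\end{prop}

\begin{proof}
Let $E$ and $V$ be rank $5$ bundles on $B$. Consider a map
$A\colon\rho^*E(-1)\to\rho^*V$ which in suitable local bases is
$\diag(1,1,1,1,d)$, where $d$ is a local equation of $D$. By row and column
operations, every pencil for $D$ has this property. The cokernels of $A$ and of
$A^t\colon\rho^*V^\vee(-1)\to\rho^*E^\vee$ are line bundles on $D$. Their direct
images are $V$ and $E^\vee$, because $R\rho_*\cO_\F(-1)=0$. The inverse of $A$ is
a bilinear map
\[
A^{-1}\colon\rho^*V\times\rho^*E^\vee\to L,
\]
given locally by $\diag(d,d,d,d,1)$. Its restriction to $D$ therefore comes from
a perfect pairing
\begin{equation}
\label{eqn.pairing}
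\coker A\times\coker A^t\to L|_D.
\end{equation}
For a pencil, this pairing is $\varphi$. Since $L(-D)=\cO_\F(-1)$ has zero direct
image, we also have:
\begin{itemize}
\item[$(*)$] a bilinear map $\rho^*V\times\rho^*V\to L$ is determined by its
restriction to $D$.
\end{itemize}

Given two pencils, an isomorphism $M_1\cong M_2$ is induced by a unique
isomorphism $V_1\cong V_2$, namely its direct image. By $(*)$, the former
respects the $\varphi_i$ if and only if the latter respects the $A_i^{-1}$. So
the functor is fully faithful.

Now let $(M,\varphi)$ be given, and put $V=\rho_*M$. As $D$ is finite over $B$,
the map $\rho^*V\to M$ is surjective. Its kernel $K$ is then a vector bundle,
included in $\rho^*V$ locally by $\diag(1,1,1,1,d)$. Since $M$ is flat over $B$,
the sequence $0\to K\to\rho^*V\to M\to0$ stays exact on each fiber of $\rho$, and
it shows that $K$ has no cohomology there. Thus $K$ is $\cO(-1)^{\oplus5}$ on each
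fiber, so $K=\rho^*E(-1)$ and we have a map $A$ as above. There is a unique
isomorphism $\coker A^t\cong M$ which turns \eqref{eqn.pairing} into $\varphi$.
Its direct image identifies $E^\vee$ with $V$. Then $A^{-1}$ becomes a bilinear
form on $\rho^*V$ whose restriction to $D$ is the pullback of $\varphi$. A
bilinear form on a line bundle is symmetric, so $A^{-1}$ is symmetric by $(*)$,
and so is $A$.
\end{proof}

Writing
\[
\eta=M\otimes\omega_\rho,
\]
we see that pencils for $D$ are equivalent to line bundles $\eta$ on $D$ with a
trivialization of $\eta^2$.

The bundle $\eta$ is the one attached to the \'etale double cover
$\tilde D\to D$ of families of planes in the singular quadrics. Indeed, $A|_D$ is
an $\cO_D(1)$-valued form on $\rho^*V^\vee|_D$ with radical $M^{-1}$. The two
families of planes correspond to the two square roots of the discriminant of the
induced form of rank $4$, and this discriminant trivializes the square of
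\[
\det(\rho^*V^\vee|_D/M^{-1})\otimes\cO_D(-2)
=M\otimes\rho^*\det V^\vee\otimes\cO_D(-2).
\]
For a family, $\delta$ identifies this line bundle with $\eta$.

\begin{coro}
\label{cor.fibers}
If every geometric fiber of $D\to B$ has at least four points, then every pencil
for $D$ cuts out a family. Its geometric fibers are smooth or have a single
$\sA_1$-singularity.
\end{coro}

\begin{proof}
We may assume that $B$ is a geometric point. Then line bundles on $D$ are trivial
and units on $D$ are squares. By Proposition \ref{prop.roots} there is only one
pencil for $D$, up to isomorphism. In suitable coordinates it is therefore spanned
by
\[
\sum_{i=1}^5x_i^2,\quad\sum_{i=1}^5\lambda_ix_i^2
\qquad\text{or by}\qquad
2x_1x_2+\sum_{i=3}^5x_i^2,\quad x_2^2+\sum_{i=3}^5\lambda_ix_i^2,
\]
with distinct nonzero $\lambda_i$, according as $D$ has five points or four. The
first surface is smooth. The second is singular only at $(1:0:0:0:0)$, where its
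tangent cone is $\sum_{i=3}^5\lambda_ix_i^2=0$.
\end{proof}

\section{Genericity conditions}
\label{generic}

In this section and the next, $k$ is algebraically closed and $B=\bP^1$. The
\emph{height} of a family is
\[
h=-2\deg V=-2\deg W,
\]
and the height of a pair $(W,f)$ is $-2\deg W$. The discriminant of a binary
quintic has degree $8$ and weight $20$. So the discriminant of $f$ is a section of
$(\det W)^{16-20}\cong\cO_{\bP^1}(2h)$.

\begin{defi}[{\cite[\S 7]{HKT}}]
We consider the following conditions on a family, respectively on a pair
$(\F,D)$.
\begin{itemize}
\item[$\Gone$] The discriminant of $f$ defines a reduced divisor on $\bP^1$.
\item[$\Gtwo$] The monodromy group of the lines in the smooth fibers is
$W(\sD_5)$.
\item[$\Gone'$] $D\to\bP^1$ is simply branched: $D$ is smooth, and each fiber
consists of four or five points.
\item[$\Gtwo'$] The monodromy group of $D\to\bP^1$ is $\fS_5$.
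\end{itemize}
Over $T\times\bP^1$, these conditions are imposed at all geometric points of $T$.
Let $\cH_h$ be the stack of families of height $h$ satisfying $\Gone$ and
$\Gtwo$, and let $\cS_h$ be the stack of pairs $(\F,D)$ of height $h$ satisfying
$\Gone'$ and $\Gtwo'$.
\end{defi}

In \cite{HKT} the stack $\cH_h$ is denoted
$\Hom_{\Gone,\Gtwo}(\bP^1,\mathcal M;h)$.

\begin{lemm}
\label{lem.G1}
The discriminant of $f$ is reduced if and only if $\Gone'$ holds. In that case a
map \eqref{eqn.A} with determinant $f$ has rank at least $4$ everywhere.
\end{lemm}

\begin{proof}
Work over $k[[t]]$. Both conditions fail if $t$ divides $f$. Otherwise we may take
$f$ to be a monic polynomial in $y$. Its discriminant is the determinant of the
trace form of $k[[t]][y]/(f)$. Modulo $t$, nilpotents lie in the radical of this
form, so the valuation is at least $5-r$, where $r$ is the number of points in the
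special fiber. For $r=5$ the valuation is $0$. For $r=4$, after a translation of
$y$ we have $f=(y^2-c(t))g$, with $g$ separable and prime to $y$ modulo $t$. The
discriminant is then a unit times $c(t)$, and $D$ is smooth exactly when $c(t)$
has valuation $1$. This proves the first assertion. The second holds because a
determinant vanishes to order at least $2$ where the corank is at least $2$.
\end{proof}

We recall the classical description of
$W(\sD_5)=(\bZ/2\bZ)^4\rtimes\fS_5$, the symmetry group of the $16$ lines on a
smooth fiber \cite{KST}, \cite[\S 8.6]{dolgachev}. It is transitive on the lines.
The ten families of planes in the five singular quadrics cut out the ten pencils
of conics, and $W(\sD_5)$ acts on these as the group of signed permutations with
an even number of sign changes.

\begin{lemm}
\label{lem.G2}
If $\Gone'$ holds, then $\Gtwo'$ holds if and only if $D$ is connected. A family
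satisfying $\Gone$ satisfies $\Gtwo$ if and only if $D$ is connected and $\eta$ is
nontrivial.
\end{lemm}

\begin{proof}
If $D$ is connected then it has a branch point, whose inertia acts by a
transposition. A transitive subgroup of $\fS_5$ containing a transposition is
$\fS_5$. This gives the first assertion.

The condition in the second assertion says that $\tilde D$ is connected, which
follows from $\Gtwo$. Conversely, let $\tilde D$ be connected. The monodromy group
$G\subset W(\sD_5)$ surjects onto $\fS_5$, and $(\bZ/2\bZ)^4$ is a simple
$\fS_5$-module. So either $G=W(\sD_5)$ or $G\cong\fS_5$. In the latter case the
stabilizer of a sheet of $\tilde D$ has index $2$ in a copy of $\fS_4$, and hence
is $\fA_4$. An inertia transposition then fixes three sheets of $D$ and no sheet
of $\tilde D$. This is impossible, since $\tilde D\to D$ is \'etale.
\end{proof}

A bundle on $\bP^1$ is \emph{balanced} if the degrees of its line bundle summands
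differ by at most $1$. Write
\[
W^\vee=\cO(b_1)\oplus\cO(b_2),\qquad b_1\ge b_2,\qquad b_1+b_2=h/2.
\]
In the corresponding fiber coordinates $u,v$ on $\F$ we have
\[
f=\sum_{i=0}^5c_iu^iv^{5-i},\qquad\deg c_i=3b_2-2b_1+i(b_1-b_2).
\]
If $D$ is irreducible and reduced then $c_0\ne0$, so
\begin{equation}
\label{eqn.b}
3b_2\ge2b_1.
\end{equation}
This excludes $h=2$ and $h=6$. For $h=8$ it forces $(b_1,b_2)=(2,2)$, and $D$ has
bidegree $(2,5)$ in $\bP^1\times\bP^1$. For $h=10$ it forces $(b_1,b_2)=(3,2)$.
Then $c_0$ is a nonzero constant, so $D$ misses the $(-1)$-curve $\{u=0\}$ of
$\F_1$ and is a plane quintic.

\begin{lemm}
\label{lem.S}
The curves parametrized by $\cS_h$ have genus $h-4$. For even $h\ge8$ the stack
$\cS_h$ is nonempty and smooth of pure dimension $\frac32h+2$, and $W$ is balanced
on a dense open substack.
\end{lemm}

\begin{proof}
There are $2h$ simple branch points, which gives the genus. The stack of rank $2$
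bundles of degree $-h/2$ on $\bP^1$ is smooth of dimension $-4$, and the balanced
bundle is open and dense in it. Over the open substack \eqref{eqn.b} all
$\deg c_i$ are nonnegative. So the quintics $f$ form a vector bundle there, of
rank $\sum_i(\deg c_i+1)=\frac32h+6$, and $\cS_h$ is open in its total space.

It remains to show that $\cS_h$ is nonempty. Take $W$ balanced, and suppose first
that $h\ne10$. Then all $\deg c_i$ are positive, so the value and the first
derivative of $(c_0,\dots,c_5)$ at a given point of $\bP^1$ are arbitrary. The
discriminant hypersurface in $\bA^6$ is irreducible. It is reduced, because the
arc $(y^2-t)g$ in the proof of Lemma \ref{lem.G1} meets it with multiplicity $1$.
Hence a multiple zero of the discriminant at a given point is a condition of
codimension $2$ on $f$, and a general $f$ satisfies $\Gone'$. The divisor $D$ has
positive degree on the fibers and on the minimal section $\{u=0\}$, so it is
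ample and therefore connected. For $h=10$ we set $c_0=1$ and argue in the same way
with $(c_1,\dots,c_5)$; here $D$ is connected because it is a plane curve.
\end{proof}

\section{Splitting types}
\label{splitting}

For a family of height $h$ over $\bP^1$, write
\[
V^\vee=\bigoplus_{i=1}^5\cO(a_i),\qquad a_1\ge\dots\ge a_5,\qquad
\sum_ia_i=b_1+b_2.
\]
Then $A=uP+vQ$, where $P$ and $Q$ are symmetric matrices of forms on $\bP^1$ with
\[
\deg P_{ij}=b_1-a_i-a_j,\qquad\deg Q_{ij}=b_2-a_i-a_j.
\]
Entries of negative degree are zero.

\begin{lemm}
\label{lem.zeros}
A family satisfying $\Gone$ and $\Gtwo$ has
\[
a_1+a_5\le b_2,\qquad a_1+a_4\le b_1,\qquad 2a_2\le b_1.
\]
\end{lemm}

\begin{proof}
If the first inequality fails, then the first row of $Q$ is zero. If the second
fails, then the first row of $uP+vQ$ has at most one nonzero entry. In both cases
$f$ has a factor linear in $u,v$, whereas $D$ is irreducible. If the third fails,
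then the upper left $2\times2$ blocks of $P$ and $Q$ are zero. The line
$x_3=x_4=x_5=0$ then lies in every fiber and is fixed by the monodromy,
contradicting $\Gtwo$.
\end{proof}

\begin{prop}
\label{prop.key}
Consider a family of height $h\ge8$ satisfying $\Gone$ and $\Gtwo$, with $W$
balanced. Then
\[
h^1(W^\vee\otimes\Sym^2V)\le h^1(\End V).
\]
If equality holds and $V$ is not balanced, then $(a_1,\dots,a_5)$ is
\[
(2,1,1,0,0)\ \text{with $h=8$},\qquad\text{or}\qquad
(2,1,1,1,0)\ \text{with $h=10$}.
\]
\end{prop}

\begin{proof}
Put $e(n)=h^1(\cO_{\bP^1}(-n))=\max(n-1,0)$. The left side is the sum of the
$e(a_i+a_j-b_l)$ over $i\le j$ and $l=1,2$. If $i\ge2$ or $j\ge4$, then
$a_i+a_j\le b_1\le b_l+1$ by Lemma \ref{lem.zeros}, and the term is zero. Using
the lemma again, we get
\begin{align*}
h^1(W^\vee\otimes\Sym^2V)
&=\sum_{j=1}^3\bigl(e(a_1+a_j-b_1)+e(a_1+a_j-b_2)\bigr)\\
&\le\sum_{j=1}^3\bigl(e(a_j-a_4)+e(a_j-a_5)\bigr)\\
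&\le\sum_{i<j}e(a_i-a_j)=h^1(\End V).
\end{align*}
Both comparisons are term by term, so equality implies
\begin{gather*}
e(2a_1-b_2)=e(a_1-a_5),\qquad e(a_1-a_3)=0,\\
e(2a_1-b_1)=e(a_1-a_4).
\end{gather*}
Suppose that $a_1-a_5\ge2$. The first equation gives $b_2=a_1+a_5\le2a_1-2$. Hence
$2a_2\le b_1\le2a_1-1$, so $a_2<a_1$, and the second equation gives
$a_2=a_3=a_1-1$. In the third equation both arguments are now positive, so
$b_1=a_1+a_4$. The relation $\sum a_i=b_1+b_2$ becomes $a_2+a_3=a_1$, that is,
$a_1=2$. Therefore
\[
(a_1,\dots,a_5)=(2,1,1,b_1-2,b_2-2),\qquad b_2\le2.
\]
As $W$ is balanced and $b_1+b_2\ge4$, the pair $(b_1,b_2)$ is $(2,2)$ or $(3,2)$.
\end{proof}

\section{Families from spectral curves and their components}
\label{main}

\begin{theo}[{\cite[\S 10]{HKT}}]
\label{thm.equiv}
Over any field $k$ of characteristic not $2$, the spectral cover $D$ and its
double cover $\tilde D$ define an equivalence between the fibered categories whose
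objects over a $k$-scheme $T$ are:
\begin{itemize}
\item families $\cX\to T\times\bP^1$ satisfying $\Gone$, whose spectral cover
satisfies $\Gtwo'$;
\item $\bP^1$-bundles $\F\to T\times\bP^1$ with a divisor $D$, smooth over $T$,
finite and flat of degree $5$ over $T\times\bP^1$, and satisfying $\Gone'$ and
$\Gtwo'$, together with a section of the $2$-torsion $J(D/T)[2]$ of the relative
Jacobian.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{lem.G1} and Section \ref{roots}, the functor is well defined, and
the section it produces is the class of $\eta$. Fix $(\F,D)$, or equivalently
$(W,f)$, and a section $s$ of $J(D/T)[2]$. Both categories are stacks for the
\'etale topology. So it suffices to show that, \'etale locally on $T$, there is a
family inducing these data, and that any two are related by a unique isomorphism
over the identity of $(W,f)$.

By Section \ref{spectral}, Corollary \ref{cor.fibers}, and Lemma \ref{lem.G1}, a
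family with spectral cover $(W,f)$ is the same as a pencil $(V,A)$ for $D$
together with a square root $\delta$ of the isomorphism
\[
f/\det A\colon(\det V)^2\to(\det W)^2.
\]
By Proposition \ref{prop.roots}, the pencil is the same as a line bundle $\eta$
with a trivialization of $\eta^2$.

The curve $D\to T$ is smooth and proper with connected geometric fibers. Hence it
has sections \'etale locally, and its global functions come from $T$. It follows
that $s$ is \'etale locally represented by a line bundle $\eta$ with trivialized
square, and that the isomorphisms between two representatives form a
$\mu_2$-torsor over $T$. For each representative the choices of $\delta$ also form
a $\mu_2$-torsor over $T$, since $\det W\otimes\det V^\vee$ has degree $0$ on each
$\bP^1$ and so comes from $T$. Finally, $\epsilon\in\mu_2$ acts on
$V=\rho_*(\eta\otimes\omega_\rho^{-1})$ as a scalar, and so multiplies $\delta$ by
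$\epsilon^5=\epsilon$. Thus exactly one isomorphism between two representatives
respects given choices of $\delta$.
\end{proof}

\begin{theo}[{\cite[\S 10]{HKT}}]
\label{thm.main}
Let $k$ be algebraically closed of characteristic not $2$, and let $h$ be a
positive even integer. For $h\le6$ the stack $\cH_h$ is empty. For $h\ge8$ it is
smooth of dimension $\frac32h+2$, with the following components.
\begin{itemize}
\item[(i)] For $h=8$ there are two. The curve $D$ is hyperelliptic, and the
components are distinguished by whether $\eta$ is a sum of two or of four distinct
Weierstrass points, less a multiple of the $g^1_2$.
\item[(ii)] For $h=10$ there are two. The curve $D$ is a plane quintic with theta
characteristic $\theta=\cO_{\bP^2}(1)|_D$, and the components are distinguished by
the value at $\eta\ne0$ of the quadratic form
\[
q(\eta)=h^0(\theta\otimes\eta)+h^0(\theta)\pmod 2.
\]
\item[(iii)] For $h\ge12$ there is one.
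\end{itemize}
\end{theo}

\begin{proof}
By Theorem \ref{thm.equiv} and Lemma \ref{lem.G2}, $\cH_h$ is the finite \'etale
cover of $\cS_h$ given by the nonzero $2$-torsion points of the Jacobian. It is
empty for $h=2$ and $h=6$ by \eqref{eqn.b}, and for $h=4$ because $D$ has genus
$0$. Let $h\ge8$. By Lemma \ref{lem.S}, $\cH_h$ is nonempty and smooth of pure
dimension $\frac32h+2$, and $W$ is balanced on a dense open substack. In
particular, its irreducible components are disjoint.

Let $\cZ$ be a component. By semicontinuity, the bundles $V$ and $W$ have constant
splitting type on a dense open substack $\cZ^\circ$. Fix bundles of these types
and an isomorphism $\delta$. The $A$ for which $(V,W,A,\delta)$ lies in $\cH_h$
form an open subset
\[
U\subset H^0(\bP^1,W^\vee\otimes\Sym^2V),
\]
defined by the conditions that the discriminant be reduced and $\tilde D$
connected. The image of $U$ in $\cH_h$ is irreducible and contains $\cZ^\circ$, so
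it lies in $\cZ$. Since $W$ is balanced, this shows that $\cZ$ is determined by
the splitting type of $V$.

The fiber of $U\to\cZ$ over a $k$-point of $\cZ^\circ$ is a torsor under the
automorphism group of $(V,W,\delta)$, which has dimension
$h^0(\End V)+h^0(\End W)-1$. We have $h^0(\End W)=4$ and $\chi(\End V)=25$, and
$W^\vee\otimes\Sym^2V$ has rank $30$ and degree $\frac32h$. By Riemann--Roch,
\begin{align*}
\dim\cZ&=h^0(W^\vee\otimes\Sym^2V)-h^0(\End V)-3\\
&=\tfrac32h+2+h^1(W^\vee\otimes\Sym^2V)-h^1(\End V).
\end{align*}
So equality holds in Proposition \ref{prop.key}. There is just one balanced bundle
of given rank and degree. Hence there is at most one component for $h\ge12$, which
proves (iii), and there are at most two for $h=8$ and $h=10$. It remains to check
that the invariants in (i) and (ii) are locally constant and take both values.

For $h=8$ the curve $D$, of bidegree $(2,5)$, is hyperelliptic of genus $4$. Let
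$r_1,\dots,r_{10}$ be its Weierstrass points. The nonzero $2$-torsion classes are,
without repetition, the classes
\[
\sum_{j\in S}r_j-ng^1_2,\qquad S\subset\{1,\dots,10\},\quad|S|=2n,\quad n=1,2;
\]
see \cite[\S 5.2]{dolgachev}. In a family, both the Weierstrass points and the
$2$-torsion points form finite \'etale covers of the base, so $n$ is locally
constant. This proves (i).

For $h=10$ we use Mumford's theorem \cite{mumford}: in characteristic not $2$, the
parity of $h^0$ of a theta characteristic is locally constant in families, and $q$
is a quadratic form whose bilinear form is the Weil pairing. A nondegenerate
quadratic form on $(\bZ/2\bZ)^{12}$ takes both values on nonzero vectors. This
proves (ii).
\end{proof}

\begin{rema}
The proof shows that each component is dominated by an open subset of a vector
space, and that for $h\ge12$ the general family has $V$ and $W$ balanced, as in
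the constructions of \cite[\S 4]{HT}. The invariants in (i) and (ii) are preserved
by field automorphisms, so all the components are defined over the prime field.
\end{rema}

\section{Examples in low height}
\label{low}

In heights $8$ and $10$ the two components have different generic splitting types,
so both types allowed by Proposition \ref{prop.key} occur. They can be told apart
by means of
\[
H^0(\bP^1,V)=H^0(D,\eta\otimes\omega_\rho^{-1}).
\]

\medskip
\noindent
{\bf Height 8}: Here $\omega_\rho^{-1}|_D=2g^1_2$. If $\eta=r_1+r_2-g^1_2$, then
$h^0(V)\ge2$. So the component given by two Weierstrass points has generic type
$(2,1,1,0,0)$, and the one given by four has generic type $(1,1,1,1,0)$.

\medskip
\noindent
{\bf Height 10}: Here $\omega_\rho^{-1}|_D=\theta$ and $h^0(\theta)=3$. The
balanced type $(1,1,1,1,1)$ has $h^0(V)=0$, so $q(\eta)=1$; these families are
intersections of divisors of bidegrees $(1,2)$ and $(0,2)$ in
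$\bP^1\times\bP^4$. The type $(2,1,1,1,0)$ has $h^0(V)=1$, so $q(\eta)=0$. It is
the type of the families obtained from cubic threefolds in \cite[\S 11]{HKT}.

\end{document}
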